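\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
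\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The Class $\zeta$ Is Not Telescopic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, at every prime and every height $n\ge2$, no non-zero $p$-adic multiple of the class $\zeta_n\in\pi_{-1}\Sph_{K(n)}$ lifts to the $T(n)$-local sphere. In particular, the map $\Sph_{T(n)}\to\Sph_{K(n)}$ is rationally zero in degree $-1$. This follows from a general criterion: a $\ZZ_p$-Galois tower over a $T(n)$-local commutative ring spectrum is faithful if and only if a non-zero multiple of its class $\zeta$ lifts to the base. The main ingredient is a contraction property for a lift of Frobenius acting on $\pi_{-1}$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

\subsubsection{Background \& main results}

The $n$-th layer of the chromatic filtration comes in two versions, $\Sp_{K(n)}\subseteq\Sp_{T(n)}$. The first is governed by the Morava stabilizer group $\mathbb{G}_n$, which is the Galois group of $\Sph_{K(n)}$ and whose continuous cohomology approximates $\pi_*\Sph_{K(n)}$. The second records the $v_n$-periodic homotopy groups of finite spectra. They agree for $n=1$ by the work of Mahowald \cite{Mah} and Miller \cite{Mil}, and differ for all $n\ge2$ by the work of Burklund, Hahn, Levy and Schlank \cite{BHLS}. It is therefore natural to ask which parts of the $K(n)$-local picture come from the telescopic one.

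For Galois extensions the answer is positive. Carmeli, Schlank and Yanovski \cite{CSY} lifted the finite abelian extensions of $\Sph_{K(n)}$ by means of higher roots of unity. Keidar \cite{Kei} lifted certain non-abelian ones, and Burklund, Clausen and Levy have announced that all finite Galois extensions lift (see \cite[\S1.1]{Kei}).

The next question is whether the \emph{cohomology} of the Galois group lifts as well. The first class to consider is that of the determinant in $H^1_c(\mathbb{G}_n;\ZZ_p)$, which detects an element
\[
\zeta_n\ \in\ \pi_{-1}\Sph_{K(n)}
\]
(see \cite[\S8]{DH}). This element is the first generator of the rational homotopy of $\Sph_{K(n)}$ \cite{BSSW}, and it plays a central role in Hopkins' chromatic splitting conjecture \cite{Hov}. It was pointed out in \cite[\S1.1.4]{CSY} that $\zeta_n$ would lift to $\Sph_{T(n)}$ if the infinite cyclotomic extension of $\Sph_{T(n)}$ were faithful. By \cite{BHLS} that extension is not faithful for $n\ge2$. This rules out one construction of a lift, but leaves open whether a lift exists. We show that there is none.

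\begin{theorem}[Theorem \ref{thm:main}, Corollary \ref{cor:rational}]\label{A}
Let $p$ be any prime and let $n\ge2$. No non-zero $\ZZ_p$-multiple of $\zeta_n$ lies in the image of
\[
\pi_{-1}\Sph_{T(n)}\longrightarrow\pi_{-1}\Sph_{K(n)}.
\]
Consequently, this image is a torsion group.
\end{theorem}

The range of heights is optimal, since $\Sph_{T(1)}\simeq\Sph_{K(1)}$. The first assertion remains true over every faithful commutative $\Sph_{T(n)}$-algebra, so the obstruction persists in all finite Galois extensions.

The closest earlier result that we know of is a computation in \cite[\S1.4]{BHLS}. For $p\ge7$ and $k\gg0$, it describes modulo $(p,v_1)$ the $K(2)$-localization map for $L_{T(2)}K(L^{hp^k\ZZ})$, where $L$ is the periodic Adams summand. A class called $\zeta$ is missing from the image. This does not settle the question for the sphere, because $\zeta_2$ maps to a multiple of $p^k\zeta$, which vanishes modulo $p$. Much of the present paper is devoted to dividing by this power of $p$.

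\subsubsection{Galois towers}

Theorem \ref{A} comes from a converse to the observation of \cite{CSY}, valid for all $T(n)$-local commutative ring spectra. Let
\[
R=R_0\to R_1\to R_2\to\cdots
\]
be a compatible sequence of $\ZZ/p^k$-Galois extensions in $\Sp_{T(n)}$, with colimit $R_\infty$. The group $\ZZ\subseteq\ZZ_p$ acts on $R_\infty$. We put $\widehat R:=R_\infty^{h\ZZ}$ and let $\zeta\in\pi_{-1}\widehat R$ be the class of the generator of $H^1(\ZZ;\ZZ)$.

\begin{theorem}[Theorem \ref{thm:criterion}]\label{B}
For every prime $p$, every $n\ge1$ and every tower as above, the following are equivalent.
\begin{enumerate}
\item The $R$-algebra $R_\infty$ is faithful.
\item The map $R\to\widehat R$ is an isomorphism.
\item The class $\zeta$ lifts to $\pi_{-1}R$.
\item Some non-zero $\ZZ_p$-multiple of $\zeta$ lifts to $\pi_{-1}R$.
\end{enumerate}
\end{theorem}

The new implication is (4)$\Rightarrow$(1). It says that a single homotopy class decides whether descent holds for the whole tower. To deduce Theorem \ref{A}, we apply it to the cyclotomic tower over one of the $K$-theory spectra of \cite{BHLS}. A theorem of Angelini-Knoll \cite{AK} shows that in this case $\widehat R$ is $K(n)$-local.

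\subsubsection{Frobenius contraction}

We now outline the proof of Theorem \ref{B}. It suffices to split the unit maps $R\to Q_k:=R_k^{h\ZZ}$ after tensoring with a finite spectrum of type $n$. The ring $Q_k$ carries its own class $\zeta'\in\pi_{-1}Q_k$. If $y\in\pi_{-1}R$ lifts $p^j\zeta$, then $y-p^j\zeta'$ becomes divisible by $p^{j+k}$ in $\widehat{Q}_k$. If we could carry out this division in $Q_k$ itself, the quotient and the unit would form a basis of $Q_k$ over $R$, giving the splitting.

The division becomes possible after we modify the class by a power operation. Every $T(n)$-local commutative ring has a natural operation $\psi$ on $\pi_{-1}$, which lifts the Steenrod operation $P^0$ and should be thought of as a lift of Frobenius. It preserves the class of the circle up to a unit, and it contracts the difference between a ring and its completion.

\begin{theorem}[Theorem \ref{thm:contraction}]\label{C}
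Let $R_\bullet$ be a tower as above, and let $e\in\pi_{-1}R$ be a class whose image in $\pi_{-1}\widehat R$ is divisible by $p^m$. For every map from $\Sph_{T(n)}$ to a compact object $V$ of $\Sp_{T(n)}$, the image of $\psi^N(e)$ in $\pi_{-1}(R\otimes V)$ is divisible by $p^m$ for all $N\gg0$.
\end{theorem}

The idea is that the obstructions to dividing $e$ lie in higher homotopy groups, on which Frobenius acts by zero. For simplicial commutative $\mathbb{F}_p$-algebras this vanishing is well known (see \cite[\S11]{BS}). The difficulty here is one of uniformity. Computing $\psi(e)$ modulo $V$ requires knowing $e$ to a higher precision, and we have no bound on the number of iterations that will be needed. We get around this by dividing by one factor of $p$ at a time. Modulo $p$, the operation $\psi$ uses only an $\EE_r$-structure for some finite $r$. It therefore acts without loss of precision on rings tensored with Burklund's $\EE_r$-quotients of the sphere \cite{Bur}.

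\subsubsection{The determinant sphere}

The same passage of \cite{CSY} discusses a second object that would lift if the cyclotomic extension were faithful, namely the determinant sphere in $\mathrm{Pic}(\Sp_{K(n)})$. It is the multiplicative counterpart of $\zeta_n$. Our method is additive, and we do not determine whether the determinant sphere lifts.

\subsection{Conventions}

We fix a prime $p$ and a height $n\ge1$, and use the language of $\infty$-categories.
\begin{enumerate}
\item We write $\cC=\Sp_{T(n)}$ and $\one=\Sph_{T(n)}$. Tensor products, colimits and algebras are taken in $\cC$. Spectra are implicitly $T(n)$-localized, unless we say that we work in $\Sp_{(p)}$.
\item The compact objects of $\cC$ form the thick subcategory generated by any non-zero one among them. They are dualizable, and are closed under duals and under tensoring with dualizable objects. For $V$ compact, $\pi_*(V\otimes-)$ preserves filtered colimits, and it is conservative if $V\neq0$.
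\item A \emph{pointed} object is an object $V$ with a map $\one\to V$. We write $x\otimes1\in\pi_*(X\otimes V)$ for the image of $x\in\pi_*X$.
\item A map is \emph{split} if it admits a retraction. A module is \emph{faithful} if tensoring with it is conservative.
\item We use freely Kuhn's theorem \cite{Kuh} that for a finite group $G$, the norm map $X_{hG}\to X^{hG}$ is an isomorphism in $\cC$.
\end{enumerate}

\section{Galois Towers}

In this section we collect the formal properties of $\ZZ_p$-Galois towers. In \S2.1 we recall the finite quotients of the unit that serve as coefficients. In \S2.2 we define the completion of a tower and its class $\zeta$, and in \S2.3 we approximate the completion using lens spaces.

\subsection{Compact Quotients of the Unit}

\begin{lem}\label{lem:moore}
Let $Y\in\cC$ be compact.
\begin{enumerate}
\item For every $r<\infty$, there is a compact $\EE_r$-algebra $V$ such that $Y\to V\otimes Y$ is split.
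\item For every $m$, there is a generalized Moore spectrum $V=\Sph/(p^{i_0},v_1^{i_1},\dots,v_{n-1}^{i_{n-1}})$ with $i_0>m$, such that $Y\to V\otimes Y$ is split.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $F\ne0$ be compact and let $v\colon I\to\one$ be the fiber of the unit of $\End(F)$. The cofiber of $v$ has a unital multiplication, so by \cite[Theorem 1.5]{Bur} the cofiber $V$ of $v^{\otimes q}$ is an $\EE_r$-algebra for all $q>r$. It is compact, being built from the objects $I^{\otimes i}\otimes\End(F)$. The objects $Y$ for which $v^{\otimes q}\otimes Y$ is null for $q\gg0$ form a thick subcategory containing $\End(F)$. It therefore contains all compact objects.

(2) There is a tower of generalized Moore spectra with exponents tending to infinity, whose duals have colimit $\one$ \cite[\S4]{HSt}. By compactness, the unit of an algebra as in (1) factors through all sufficiently late terms of this tower.
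\end{proof}

\subsection{Completion and the Class $\zeta$}

We use Galois extensions in the sense of Rognes \cite{Rog}. In $\cC$, finite Galois extensions are dualizable, faithful and stable under base change (see \cite[\S2.1]{CSY}).

\begin{defn}
A \textbf{tower} over a commutative algebra $R$ is a sequence $R_k$ of $\ZZ/p^k$-Galois extensions of $R$, for $k\ge0$, together with $\ZZ/p^{k+1}$-equivariant maps of commutative $R$-algebras $R_k\to R_{k+1}$. We set
\[
R_\infty:=\colim_k R_k,\qquad Q_k:=R_k^{h\ZZ},\qquad \widehat R:=R_\infty^{h\ZZ}\simeq\colim_kQ_k,
\]
and call $\widehat R$ the \textbf{completion} of $R$.
\end{defn}

A commutative $R$-algebra $A$ inherits the tower $A\otimes_RR_\bullet$. Since $(-)^{h\ZZ}$ is a finite limit, we have $\widehat A\simeq A\otimes_R\widehat R$.

Let $\sigma\in\pi_{-1}\one^{B\ZZ}$ be the class of the identity map of $B\ZZ=S^1$. We denote by
\[
\zeta\in\pi_{-1}\widehat R\qquad\text{and}\qquad\zeta'\in\pi_{-1}Q_k
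\]
its images under $\one^{B\ZZ}\to R_\infty^{h\ZZ}$ and $\one^{B\ZZ}\to R_k^{h\ZZ}$ respectively.

\begin{prop}\label{prop:formal}
Let $R_\bullet$ be a tower over $R$.
\begin{enumerate}
\item The map $R\to\widehat R$ is the Bousfield localization of the $R$-module $R$ with respect to $R_\infty$. It is an isomorphism if and only if $R_\infty$ is faithful.
\item The functor $R_\infty\otimes_R-$ is conservative on compact $R$-modules.
\item Suppose that for some compact $W\ne0$, all the maps $W\otimes R\to W\otimes Q_k$ are split as maps of $R$-modules. Then $R_\infty$ is faithful.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The Galois condition gives
\[
R_\infty\otimes_R\widehat R\simeq\colim_k\Big(\prod_{\ZZ/p^k}R_\infty\Big)^{h\ZZ}\simeq\colim_kR_\infty^{B(p^k\ZZ)}.
\]
Each term is $R_\infty\oplus\Sigma^{-1}R_\infty$, and the transition maps are multiplication by $p$ on the second summand. So the colimit is $R_\infty$, and $R\to\widehat R$ is an $R_\infty$-equivalence. Moreover, $\widehat R$ lies in the thick subcategory generated by $R_\infty$. Both claims follow.

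(2) Let $M$ be compact with $R_\infty\otimes_RM=0$. The unit map $M\to R_k\otimes_RM$ is then null for some $k$. Hence $R_k\otimes_RM=0$, and so $M=0$.

(3) Let $M$ be an $R$-module. The maps $\pi_*(W\otimes M)\to\pi_*(W\otimes M\otimes_RQ_k)$ are injective, and hence so is their colimit $\pi_*(W\otimes M)\to\pi_*(W\otimes M\otimes_R\widehat R)$. If $M\otimes_RR_\infty=0$ the target vanishes, so $M=0$.
\end{proof}

\begin{lem}\label{lem:difference}
In $\pi_{-1}(Q_k\otimes_R\widehat R)$, the class $\zeta-\zeta'$ is divisible by $p^k$.
\end{lem}

\begin{proof}
Let $\Lambda=\{(a,b)\in\ZZ^2\mid a\equiv b \bmod p^k\}$, acting on $R_\infty$ through $b$. The multiplication $R_k\otimes_RR_\infty\to R_\infty$ is $\Lambda$-equivariant. By the Galois condition, it exhibits its source as coinduced from $\Lambda$ to $\ZZ^2$. Thus
\[
Q_k\otimes_R\widehat R\simeq(R_k\otimes_RR_\infty)^{h\ZZ^2}\simeq R_\infty^{h\Lambda}.
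\]
For $f\colon\Lambda\to\ZZ$, put $\sigma_f=f^*\sigma\in\pi_{-1}\one^{B\Lambda}$. Under $\one^{B\Lambda}\to R_\infty^{h\Lambda}$, the classes $\sigma_a$ and $\sigma_b$ map to $\zeta'$ and $\zeta$. Write $b=a+p^kc$, so that $(a,c)$ is a basis of the dual of $\Lambda$.

The stable splitting of the torus gives $\sigma_{a+c}=\sigma_a+\sigma_c+w$, with $w$ pulled back from the top cell. Pulling back along the endomorphism $(a,c)\mapsto(a,p^kc)$ of $B\Lambda$, we get $\sigma_b=\sigma_a+p^k\sigma_c+p^kw$.
\end{proof}

\subsection{Lens Spaces}

For a local system $\cA$ on a CW complex $M$, we write
\[
\Gamma_d(\cA):=\lim_{\sk_dM}\cA .
\]
Let $L_k$ be the complex character on which $1\in\ZZ/p^k$ acts by $e^{2\pi i/p^k}$. We give $B\ZZ/p^k$ the usual CW structure, whose $(2c-1)$-skeleton is the lens space $S(cL_k)/(\ZZ/p^k)$. Viewing $R_k$ as a local system on it, we have
\[
\Gamma_{2c-1}(R_k)\simeq\big(R_k^{S(cL_k)}\big)^{h\ZZ/p^k},\qquad\Gamma_1(R_k)\simeq Q_k .
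\]
Raising coordinates to the $p$-th power and rescaling gives equivariant maps $S(cL_{k+1})\to S(cL_k)$. These induce maps of $R$-algebras $\Gamma_{2c-1}(R_k)\to\Gamma_{2c-1}(R_{k+1})$, which for $c=1$ are the natural maps $Q_k\to Q_{k+1}$.

\begin{lem}\label{lem:lens}
Let $R_\bullet$ be a tower over $R$.
\begin{enumerate}
\item For each $k$ and each compact $V$, the map $R\otimes V\to\Gamma_{2c-1}(R_k)\otimes V$ is split for $c\gg0$.
\item For each $c\ge1$, restriction to the $1$-skeleton gives an isomorphism $\colim_k\Gamma_{2c-1}(R_k)\simeq\widehat R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since homotopy orbits and fixed points agree, the constant local system $V$ is compact in $\Fun(B\ZZ/p^k,\cC)$. The colimit of the objects $V\otimes S^{cL_k}$ along the Euler classes is zero. Hence $V\to V\otimes S^{cL_k}$ is equivariantly null for $c\gg0$, and so is $V\otimes S^{-cL_k}\to V$. The latter is the fiber of $V\to V^{S(cL_k)}$, which is therefore equivariantly split. Now tensor with $R_k$ and take fixed points.

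(2) A point of $S((c+1)L_k)\smallsetminus S(cL_k)$ has the form $(x,w)$, with $x\in\mathbb{C}^c$ and $w\neq0$. The coordinates $(w/|w|,\,x/w)$ identify $S((c+1)L_k)/S(cL_k)$ with $S(L_k)_+\wedge S^{2c}$, where the action on $S^{2c}$ is trivial. In these coordinates the $p$-th power map has degree $p^c$ on $S^{2c}$. Thus the fiber of $\Gamma_{2c+1}(R_k)\to\Gamma_{2c-1}(R_k)$ is $\Sigma^{-2c}Q_k$, and its transition maps in $k$ are divisible by $p$. So the colimit of these fibers vanishes in $\cC$, and we conclude by induction on $c$.
\end{proof}

\section{Frobenius in Degree $-1$}

In \S3.1 we construct the operation $\psi$. In \S3.2 we show that it transports solutions of the equation $pz=e$, in a way that needs only an $\EE_r$-structure with $r$ finite and that kills the higher homotopy of the space of solutions (Proposition \ref{prop:loops}).

\subsection{Construction}

For $1\le r\le\infty$, let $C_r$ be the space of ordered configurations of $p$ points in $\mathbb{R}^r$. For $r<\infty$ it is equivalent to a finite free $\Sigma_p$-complex. We put
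\[
D^r(X):=(C_r)_+\otimes_{\Sigma_p}X^{\otimes p},\qquad P_r:=\Sigma D^r(\Sph^{-1}),\qquad P:=P_\infty=\colim_rP_r .
\]
For an $\EE_r$-algebra $A$, we write $\cX(A):=\Map(\Sph^{-1},A)$, so that $\pi_0\cX(A)=\pi_{-1}A$. A point $z\in\cX(A)$ induces a map $P_r\to\Sigma A$. Hence every map $\theta\colon\one\to P_r\otimes Y$ defines an operation
\[
\theta\colon\cX(A)\longrightarrow\cX(A\otimes Y),
\]
natural in $A$, and homotopic maps define naturally homotopic operations. We denote by $[p]\colon P_r\to P_r$ the map induced by multiplication by $p$ on $\Sph^{-1}$. Thus $([p]\theta)(z)=\theta(pz)$.

We recall the classical description of $P$ in $\Sp_{(p)}$ as a stunted classifying space (see \cite[Chapter V]{BMMS}). There is a cofiber sequence
\[
\Sph^{-1}\xrightarrow{\ i\ }P\xrightarrow{\ s\ }\Sigma^\infty_+B\Sigma_p\xrightarrow{\ \tr\ }\Sph .
\]
Here $s$ is the suspension map $\Sigma D^\infty(\Sph^{-1})\to D^\infty(\Sph)$, and $\tr$ is the transfer to $\Sigma_{p-1}$, which has degree $p$ on the base point. The class $i$ generates $\pi_{-1}P\simeq\ZZ/p$. For $p=2$ we have $P=\mathbb{RP}_{-1}^\infty$, the map $i$ is the inclusion of the bottom cell, and $\eta i=0$ for the Hopf map $\eta$. For large $r$, the class $i$ and these relations are already present in $P_r$.

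The norm isomorphism identifies $\tr$ with restriction on fixed points. So in $\cC$ there is a class $\alpha\in\pi_0\Sigma^\infty_+B\Sigma_p$ with $\tr(\alpha)=1$, and the map $s$ is split.

\begin{defn}
Let $\tau\in\pi_0P$ be the unique class in $\cC$ with $s(\tau)=[\pt]-p\alpha$. We denote by
\[
\psi\colon\pi_{-1}A\to\pi_{-1}A
\]
the associated operation on commutative algebras $A$.
\end{defn}

The operation defined by $\alpha$ on $\pi_0$ is a variant of the one used in \cite{CSY22} to construct $p$-derivations, and $\psi$ deloops the corresponding lift of Frobenius.

\begin{lem}\label{lem:cross}
The class $\tau$ and the map $[p]$ have the following properties.
\begin{enumerate}
\item For $r\gg0$, the reduction of $\tau$ modulo $p$ is the image of a class $P^0\in\pi_0(P_r/p)$ defined in $\Sp_{(p)}$.
\item For every $r<\infty$ and $r'\gg r$, and also for $r=r'=\infty$, the map $[p]-p\colon P_r\to P_{r'}$ is null if $p$ is odd. If $p=2$, it is the composite of $P_r\to P$, the transfer $t\colon P\to\Sph^{-1}$, and $i$.
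\item If $p=2$, then $i\circ t(\tau)=0$ in $\pi_0P_r$ for $r\gg0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Modulo $p$, the class $[\pt]$ is killed by $\tr$. It therefore lifts to $\pi_0(P/p)$ in $\Sp_{(p)}$, and hence to some $\pi_0(P_r/p)$. In $\cC$ this lift agrees with $\tau$, since $s$ is split.

(2) For self-maps $f,g$ of $\Sph^{-1}$, the map $D^r(f+g)-D^r(f)-D^r(g)$ is a sum of maps factoring through the cross terms
\[
(C_r)_+\otimes_{\Sigma_a\times\Sigma_b}(\Sph^{-1})^{\otimes p},\qquad a+b=p,\quad a,b>0 .
\]
If $p$ is odd, then $\Sigma_a\times\Sigma_b$ has order prime to $p$ and acts through a non-trivial sign character. So the cross terms are $p$-locally zero for $r=\infty$. For $r<\infty$ they are finite, and hence map trivially to the cross terms for $r'\gg r$. Writing $p=1+\dots+1$ gives the claim. If $p=2$, the only cross term is $(C_r)_+\otimes\Sph^{-2}$, and the inclusion $C_r\to C_{r+1}$ is null-homotopic. This gives the stated formula.

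(3) By (1), the reduction modulo $2$ of $t(\tau)\in\pi_1\one$ comes from the group $\pi_1(\Sph/2)$ of $\Sp_{(2)}$, which is generated by $\eta$. Thus $t(\tau)\in\ZZ\eta+2\pi_1\one$. Both $\eta$ and $2$ annihilate $i$ in $P_r$ for $r\gg0$.
\end{proof}

\begin{prop}\label{prop:psi}
Let $A$ be a commutative algebra.
\begin{enumerate}
\item For all $z\in\pi_{-1}A$, we have $\psi(pz)=p\psi(z)$.
\item For all $x\in\pi_0A$, we have $\psi(x\sigma)=x'\sigma$ in $\pi_{-1}A^{B\ZZ}$, where $x'\equiv\pm x^p \bmod p$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:cross} we have $[p]\tau=p\tau$, which gives (1). For (2), the reduced cochains on the circle form the non-unital algebra $\Sigma^{-1}A$, whose $p$-th power map is the composite
\[
D^\infty(\Sigma^{-1}A)\to\Sigma^{-1}D^\infty(A)\to\Sigma^{-1}A
\]
of the suspension map with the $p$-th power map of $A$. Hence, up to sign, $x'$ is the value on $x$ of the operation $s(\tau)=[\pt]-p\alpha$. This value is $x^p-p\alpha(x)$.
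\end{proof}

\subsection{Division by $p$}

Throughout this subsection we fix a compact pointed object $Y$, and let $\iota\colon I\to\one$ be the fiber of $\one\to Y$. Let $U$ be the cofiber of $p\iota\colon I\to\one$, pointed by the natural map. We have a pushout square and a cofiber sequence
\begin{equation}\label{eq:square}
\begin{tikzcd}
\one\ar[r,"p"]\ar[d]&\one\ar[d]\\
Y\ar[r,"\mu"]&U
\end{tikzcd}
\qquad\qquad Y\xrightarrow{\ \mu\ }U\longrightarrow\one/p,
\end{equation}
as well as a map of pointed objects $\rho\colon U\to Y$ induced by multiplication by $p$ on $I$. The object $U$ is not compact when $n\ge2$. Nevertheless, $\tau$ can be defined modulo $U$ at a finite stage.

\begin{prop}\label{prop:tauU}
For some $r_1<\infty$, there is a class $\tau_U\in\pi_0(P_{r_1}\otimes U)$ that lifts $\tau\otimes1\in\pi_0(P\otimes U)$ and satisfies $[p]\tau_U=\mu\rho\,\tau_U$.
\end{prop}

\begin{proof}
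Choose $r_0$ and $P^0\in\pi_0(P_{r_0}/p)$ as in Lemma \ref{lem:cross}(1). For $r_0\le r\le\infty$, put
\[
F_r:=(P_r\otimes U)\times_{P_r/p}(P_{r_0}/p).
\]
We have fiber sequences $P_r\otimes Y\to F_r\to P_{r_0}/p$. As $Y$ is compact, the five lemma gives $\pi_*F_\infty\simeq\colim_r\pi_*F_r$. The pair $(\tau\otimes1,P^0)$ lifts to $\pi_0F_\infty$, and hence to some $\pi_0F_r$. We obtain a lift $\tau_U\in\pi_0(P_r\otimes U)$ of $\tau\otimes1$ whose image in $\pi_0(P_r/p)$ is $P^0$. We shall show that, after increasing $r$, both sides of the desired equation equal $p\tau_U$.

For the left side we use Lemma \ref{lem:cross}. The difference $[p]\tau_U-p\tau_U$ is zero if $p$ is odd. If $p=2$, it equals $(i\circ t(\tau))\otimes1$, which is also zero.

For the right side, consider the exact functor sending a map of spectra $f\colon S_1\to S_2$ to the cofiber of $f\otimes\iota\colon S_1\otimes I\to S_2\otimes\one$. It takes the arrows $p,1\colon\Sph\to\Sph$ to $U$ and $Y$. It takes the maps of arrows $(p,1)\colon p\to1$ and $(1,p)\colon1\to p$ to $\rho$ and $\mu$. The composite of these two maps agrees with multiplication by $p$ on the source and on the target, so it differs from it by an element $\varepsilon\in\pi_1\Sph$. Therefore $\mu\rho-p$ is the composite
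\[
U\longrightarrow\one/p\xrightarrow{\ \beta\ }\Sigma\one\xrightarrow{\ \varepsilon\ }\one\longrightarrow U,
\]
where $\beta$ is the Bockstein map. It follows that $\mu\rho\,\tau_U-p\tau_U=(\varepsilon\cdot\beta P^0)\otimes1$. In $\Sp_{(p)}$, the group $\pi_1\Sph$ annihilates $\pi_{-1}P$. Hence $\varepsilon\cdot\beta P^0$ vanishes in $P_r$ for $r\gg0$.
\end{proof}

We fix $\tau_U$ and a homotopy $[p]\tau_U\simeq\mu\rho\,\tau_U$. For $e\in\cX(A)$, we denote by $\Div(e)$ the fiber over $e$ of the map $p\colon\cX(A)\to\cX(A)$. This is the space of divisions of $e$ by $p$. It is either empty or a torsor under $\Omega^\infty(A/p)$.

\begin{con}\label{con:phi}
Let $A$ be an $\EE_{r_1}$-algebra. The chosen homotopy makes the left square below commute naturally in $A$, and the right square is a pullback by \eqref{eq:square}:
\[
\begin{tikzcd}
\cX(A)\ar[r,"\rho\tau_U"]\ar[d,"p"']&\cX(A\otimes Y)\ar[d,"\mu"]&\cX(A)\ar[l,"-\otimes1"']\ar[d,"p"]\\
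\cX(A)\ar[r,"\tau_U"]&\cX(A\otimes U)&\cX(A).\ar[l,"-\otimes1"']
\end{tikzcd}
\]
Suppose we are given $e,e^+\in\cX(A)$ and a path $e^+\otimes1\simeq\tau_U(e)$ in $\cX(A\otimes U)$. Passing to vertical fibers, we get a map
\[
\Phi\colon\Div(e)\longrightarrow\Div(e^+),
\]
natural in all the data. By construction, for every $z\in\Div(e)$ we have
\begin{equation}\label{eq:phi}
\Phi(z)\otimes1=(\rho\tau_U)(z)\quad\in\ \pi_{-1}(A\otimes Y).
\end{equation}
\end{con}

The point is that $\Phi(z)$ lies in $A$ itself, although the operation that approximates it is only defined modulo $Y$.

\begin{prop}\label{prop:loops}
There are integers $r_2\ge r_1$ and $d_0\ge1$ with the following property. Let $A$ be an $\EE_{r_2}$-algebra with data as in Construction \ref{con:phi}, let $z\in\Div(e)$, and let $d\ge d_0$. Consider the map
\[
\Phi_*\colon\pi_d(A/p)\simeq\pi_d(\Div(e),z)\longrightarrow\pi_d(\Div(e^+),\Phi(z))\simeq\pi_d(A/p).
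\]
\begin{enumerate}
\item If $p$ is odd, then $\Phi_*=0$.
\item If $p=2$, then $\Phi_*(w)=\pm z\cdot\kappa(w)$, for a map $\kappa\colon\Sigma\one/2\to\one/2$ that is independent of $A$ and of the data. Moreover, $\kappa\otimes Z$ is nilpotent for every compact $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W=\Sigma^{-1}\Sph/p$, so that $\Map(W,A)=\Omega^\infty(A/p)$. A point $e$ together with two divisions $z$ and $z+w$ of it is the same as a map to $A$ from the pushout
\[
\Sph^{-1}\sqcup_{\Sph^{-1}}\Sph^{-1}\simeq\Sph^{-1}\oplus W,
\]
formed along $p$ on both sides. The difference $\Phi(z+w)-\Phi(z)\in\Omega^\infty(A/p)$ can be computed in the fiber of $\mu$ over $\tau_U(e)$. There, both points are obtained by applying the structure map $D^{r_1}(\Sph^{-1}\oplus W)\to A$ to universal ones. Hence the difference is the operation on $(z,w)$ defined by a fixed class in
\[
\pi_0\big(D^{r_1}(\Sph^{-1}\oplus W)/p\big)\simeq\bigoplus_{j=0}^p\pi_0\big(D^{r_1}_j(W)/p\big),
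\]
where
\[
D^r_j(W):=(C_r)_+\otimes_{\Sigma_{p-j}\times\Sigma_j}\big((\Sph^{-1})^{\otimes(p-j)}\otimes W^{\otimes j}\big).
\]
We examine the effect of each component on a class $w\colon\Sigma^dW\to A$. The component $j=0$ does not depend on $w$, so it contributes nothing.

For $j\ge1$, the contribution factors through the map $\Sigma^dD^{r_1}_j(W)\to D^{r_1}_j(\Sigma^dW)$ induced by the diagonal $S^d\to(S^d)^{\wedge j}$. This map is induced by the Euler class of a vector bundle of rank $d(j-1)$ over the finite complex $C_{r_1}/(\Sigma_{p-j}\times\Sigma_j)$. If $j\ge2$ and $d$ exceeds the dimension of this complex, the bundle has a nowhere vanishing section, and the map is null. This determines $d_0$.

It remains to treat $j=1$. If $p$ is odd, then $D_1^\infty(W)$ is $p$-locally zero, because $\Sigma_{p-1}$ acts by the sign. Thus $D_1^{r_1}(W)\to D_1^{r_2}(W)$ is null for $r_2\gg r_1$, which proves (1). If $p=2$, this map factors through $\Sph^{-1}\otimes W$ as soon as $r_2>r_1$. The resulting class in $\pi_0(\Sph^{-1}\otimes W\otimes\one/2)$ is a map $\kappa\colon\Sigma\one/2\to\one/2$, and the associated operation is $w\mapsto\pm z\cdot\kappa(w)$.

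Finally, consider the matrix of $K(n)_*\kappa$ in the basis given by the two cells. Its diagonal entries vanish by parity. The entry taking the bottom cell to the top cell is the image of the composite
\[
\Sigma\one\to\Sigma\one/2\xrightarrow{\ \kappa\ }\one/2\xrightarrow{\ \beta\ }\Sigma\one .
\]
This is a $2$-torsion element of $\pi_0\one$, so it vanishes in the torsion-free ring $\pi_0E_n$ and hence in $K(n)_0$. Thus $K(n)_*\kappa$ is nilpotent. For $Z$ compact, the ring spectrum $\End(Z/2)$ is $K(h)$-acyclic for all $h\neq n$. Therefore $\kappa\otimes Z$ is nilpotent by the nilpotence theorem \cite[Theorem 3]{HS}.
\end{proof}

\section{Contraction and Faithfulness}

In \S4.1 we prove a contraction statement for sequences that are only approximately orbits of $\psi$. This extra generality is what makes an induction on the power of $p$ possible. We deduce Theorem \ref{C} in \S4.2 and Theorem \ref{B} in \S4.3.

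\subsection{Approximate Orbits}

\begin{defn}
An \textbf{approximation} of $\psi$ is a triple $(Y,r,\tau_Y)$, where $Y$ is a compact pointed object, $r<\infty$, and $\tau_Y\in\pi_0(P_r\otimes Y)$ is a lift of $\tau\otimes1$.

Let $\cA$ be a local system of $\EE_r$-algebras on a CW complex $M$ with finite skeleta. A \textbf{$\tau_Y$-orbit} in $\cA$ consists of an unbounded sequence of integers $d(0)\le d(1)\le\cdots$ and classes $e_N\in\pi_{-1}\Gamma_{d(N)}(\cA)$, such that for all $N\ge0$
\[
e_{N+1}\otimes1=\tau_Y(e_N)\quad\in\ \pi_{-1}\big(\Gamma_{d(N)}(\cA)\otimes Y\big).
\]
\end{defn}

Here and below, restriction to smaller skeleta is implicit. By compactness, $\tau_Y$ exists for every $Y$ once $r$ is large, and any two choices agree after increasing $r$.

\begin{prop}\label{prop:orbits}
Let $V$ be a compact pointed object and let $m\ge0$. There are an approximation $(Y,r,\tau_Y)$ and an integer $d_*$ with the following property. Let $(e_N)$ be a $\tau_Y$-orbit in any local system $\cA$ as above, such that $d(0)\ge d_*$ and $e_0$ is divisible by $p^m$ in $\pi_{-1}\Gamma_{d_*}(\cA)$. Then for every $d$, the class
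\[
e_N\otimes1\ \in\ \pi_{-1}\big(\Gamma_d(\cA)\otimes V\big)
\]
is divisible by $p^m$ for all $N\gg0$.
\end{prop}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $(Y',r',\tau_{Y'})$ and $d'_*$ be as in the statement for $V$ and $m-1$.

\emph{The choices.} Apply \S3.2 to $Y'$, obtaining $U$, $\tau_U$, $r_2$ and $d_0$. Both $\rho\tau_U$ and $\tau_{Y'}$ lift $\tau\otimes1$. We can therefore choose $r\ge\max(r',r_2)$ such that they agree in $\pi_0(P_r\otimes Y')$. By Lemma \ref{lem:moore}, there is a compact $\EE_r$-algebra $V_1$ such that $V\to V_1\otimes V$ is split. Put
\[
Y:=V_1\otimes U,\qquad d_*:=\max(d_*',d_0),
\]
and let $\tau_Y\in\pi_0(P_r\otimes Y)$ be the image of $\tau_U$. Note that $Y$ is compact, since $U$ is dualizable.

\emph{Dividing the orbit by $p$.} Let $(e_N)$ be as in the statement, and consider the local system of $\EE_r$-algebras $\cA':=\cA\otimes V_1$. Represent the image of each $e_N$ by a point of $\cX(\Gamma_{d(N)}(\cA'))$, which we again call $e_N$. By the definition of $\tau_Y$ and naturality, we can choose paths
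\[
e_{N+1}\otimes1\simeq\tau_U(e_N)\quad\text{in}\quad\cX\big(\Gamma_{d(N)}(\cA')\otimes U\big).
\]
We view $e_N$ as a section of the local system of spaces $\cX(\cA')$ over $\sk_{d(N)}M$. The spaces $\Div(e_N(x))$ form a local system $\mathcal{D}_N$ on this skeleton, whose sections are the divisions of $e_N$ by $p$. Construction \ref{con:phi} provides maps of local systems $\Phi\colon\mathcal{D}_N\to\mathcal{D}_{N+1}$ over $\sk_{d(N)}M$.

We define recursively integers $d'(N)\le d(N)$ and sections $z_N$ of $\mathcal{D}_N$ over $\sk_{d'(N)}M$. Put $d'(0)=d_*$. By assumption we can write $e_0=p^mx$ over the $d_*$-skeleton, and we take $z_0=p^{m-1}x$. Given $z_N$, consider the section $\Phi(z_N)$ of $\mathcal{D}_{N+1}$. If $d'(N)<d(N)$ and this section extends over the next skeleton, we let $z_{N+1}$ be such an extension and put $d'(N+1)=d'(N)+1$. Otherwise, we put $z_{N+1}=\Phi(z_N)$ and $d'(N+1)=d'(N)$.

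\emph{The sequence $d'(N)$ is unbounded.} Suppose instead that $d'(N)=\delta$ for all large $N$. For large $N$ we then have $d(N)>\delta$ and $z_{N+1}=\Phi(z_N)$. Consider a $(\delta+1)$-cell of $M$, with a base point $x$ on its boundary. The obstruction to extending $z_N$ over this cell is a class
\[
o_N\ \in\ \pi_\delta\big(\mathcal{D}_N(x),z_N(x)\big)\simeq\pi_\delta(\cA_x\otimes V_1/p),
\]
and $o_{N+1}=\Phi_*(o_N)$. Since $\delta\ge d_0$, Proposition \ref{prop:loops} applies. If $p$ is odd, then $o_{N+1}=0$. If $p=2$, then
\[
o_{N+l}=\pm z_{N+l-1}(x)\cdots z_N(x)\cdot\kappa^l(o_N),
\]
which vanishes once $l$ is so large that $\kappa^l\otimes V_1=0$. In both cases the obstructions on all $(\delta+1)$-cells eventually vanish. The recursion then increases $d'$, a contradiction.

\emph{Conclusion.} By \eqref{eq:phi}, the classes $z_N\in\pi_{-1}\Gamma_{d'(N)}(\cA')$ form a $\tau_{Y'}$-orbit in $\cA'$. Moreover, $d'(0)\ge d'_*$ and $z_0$ is divisible by $p^{m-1}$. Fix $d$. By the inductive hypothesis, for $N\gg0$ the image of $z_N$ in $\pi_{-1}(\Gamma_d(\cA)\otimes V_1\otimes V)$ is divisible by $p^{m-1}$. So the image of $e_N=pz_N$ in this group is divisible by $p^m$. Applying a retraction $V_1\otimes V\to V$ completes the proof.
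\end{proof}

\subsection{The Contraction Theorem}

\begin{thm}\label{thm:contraction}
Let $R_\bullet$ be a tower over $R$, and let $e\in\pi_{-1}R$ be a class whose image in $\pi_{-1}\widehat R$ is divisible by $p^m$. For every compact pointed object $V$, the class $\psi^N(e)\otimes1\in\pi_{-1}(R\otimes V)$ is divisible by $p^m$ for all $N\gg0$.
\end{thm}

\begin{proof}
Let $(Y,r,\tau_Y)$ and $d_*$ be as in Proposition \ref{prop:orbits}. Choose a compact $\EE_r$-algebra $V_2$ such that $V\to V_2\otimes V$ is split, and an odd integer $d_1\ge d_*$. By Lemma \ref{lem:lens}(2) and the compactness of $V_2$, we have
\[
\colim_k\pi_{-1}\big(\Gamma_{d_1}(R_k)\otimes V_2\big)\simeq\pi_{-1}(\widehat R\otimes V_2).
\]
Hence, for some $k$, the image of $e$ in $\pi_{-1}(\Gamma_{d_1}(R_k)\otimes V_2)$ is divisible by $p^m$.

Consider the local system $\cA=R_k\otimes V_2$ on $B\ZZ/p^k$, and put $d(N)=d_1+N$. On the commutative algebra $R$ we have $\tau_Y(x)=\psi(x)\otimes1$. So the images of the classes $\psi^N(e)$ under the $\EE_r$-maps $R\to\Gamma_{d(N)}(\cA)$ form a $\tau_Y$-orbit. By Lemma \ref{lem:lens}(1) and the choice of $V_2$, there is a $d$ for which
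\[
R\otimes V\longrightarrow\Gamma_d(R_k)\otimes V_2\otimes V\simeq\Gamma_d(\cA)\otimes V
\]
is split. The claim follows from Proposition \ref{prop:orbits} for this $d$.
\end{proof}

\subsection{The Lifting Criterion}

We use the chromatic Nullstellensatz of Burklund, Schlank and Yuan in the following form \cite[Theorem 5.1]{BSY}. Every commutative algebra in $\cC$ admits a map that detects nilpotence to the Lubin--Tate theory $E$ of a perfect $\mathbb{F}_p$-algebra $\mathbf{k}$. In particular, base change along this map is conservative on compact modules. The ring $E$ is even periodic, with $\pi_0E\simeq W(\mathbf{k})[[u_1,\dots,u_{n-1}]]$.

\begin{thm}\label{thm:criterion}
For a tower $R_\bullet$ over $R$, the following are equivalent.
\begin{enumerate}
\item The $R$-algebra $R_\infty$ is faithful.
\item The map $R\to\widehat R$ is an isomorphism.
\item The class $\zeta$ lifts to $\pi_{-1}R$.
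\item The class $\lambda\zeta$ lifts to $\pi_{-1}R$ for some $0\ne\lambda\in\ZZ_p$.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (1) and (2) are equivalent by Proposition \ref{prop:formal}(1), and (2)$\Rightarrow$(3)$\Rightarrow$(4) is clear. Assume (4). After multiplying by a $p$-adic unit, we have a class $y\in\pi_{-1}R$ lifting $p^j\zeta$. Fix a compact $W\ne0$. By Proposition \ref{prop:formal}(3), it suffices to show that $W\otimes R\to W\otimes Q_k$ is split over $R$ for each $k$.

Put $m=j+k$ and
\[
e:=y-p^j\zeta'\ \in\ \pi_{-1}Q_k .
\]
By Lemma \ref{lem:difference}, the image of $e$ in $\widehat Q_k=Q_k\otimes_R\widehat R$ is divisible by $p^m$. By Lemma \ref{lem:moore}(2), there are a generalized Moore spectrum $V=\Sph/(p^{i_0},\dots,v_{n-1}^{i_{n-1}})$ with $i_0>m$ and a retraction $V\otimes W\to W$. Applying Theorem \ref{thm:contraction} to $Q_k$, we find $N$ and a class $e'$ with
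\[
p^me'=\psi^N(e)\otimes1\quad\in\ \pi_{-1}(Q_k\otimes V).
\]
Multiplication by $e'$, followed by the retraction, is an $R$-linear map $f\colon\Sigma^{-1}R\otimes W\to Q_k\otimes W$. We claim that
\[
(1,f)\colon(R\oplus\Sigma^{-1}R)\otimes W\longrightarrow Q_k\otimes W
\]
is an isomorphism, which will finish the proof.

The source and target are compact $R$-modules. Choose a map $R_\infty\to E$ as in the Nullstellensatz. By Proposition \ref{prop:formal}(2), we may check the claim after base change along $R\to R_\infty\to E$. Over $E$ the extension $R_k$ is trivial, so
\[
E\otimes_RQ_k\simeq\Big(\prod_{\ZZ/p^k}E\Big)^{h\ZZ}\simeq E^{B(p^k\ZZ)}.
\]
This is a free $E$-module on $1$ and the class $\sigma$ of the circle $B(p^k\ZZ)$. The class $y$ maps to zero, since $\pi_{-1}E=0$. The class $\zeta'$ maps to $p^k\sigma$, since $B(p^k\ZZ)\to B\ZZ$ has degree $p^k$. Thus $e$ maps to $-p^m\sigma$. By Proposition \ref{prop:psi}, the class $\psi^N(e)$ maps to $p^mx_N\sigma$ for some $x_N\in\pi_0E$ with $x_N\equiv\pm1\bmod p$.

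The spectrum $E\otimes V$ is even, and $\pi_0(E\otimes V)$ is a quotient of $\pi_0E$ which is flat over $\ZZ/p^{i_0}$. So $e'$ maps to $x\sigma\otimes1$ for some $x\in\pi_0E$, and $p^m(x-x_N)$ vanishes in this quotient. Since $i_0>m$, flatness gives $x\equiv x_N$ modulo $(p,u_1,\dots,u_{n-1})$. Hence $x$ is a unit. The base change of $f$ is multiplication by $x\sigma$, so the base change of $(1,f)$ is an isomorphism.
\end{proof}

\section{Chromatic Applications}

We now specialize to the cyclotomic tower and prove Theorem \ref{A}.

\subsection{The Cyclotomic Tower}

By \cite[Proposition 5.2]{CSY}, the higher cyclotomic extensions $\one[\omega^{(n)}_{p^a}]$ are compatible $(\ZZ/p^a)^\times$-Galois extensions of $\one$. Choose an isomorphism between $\ZZ_p$ and the quotient of $\ZZ_p^\times$ by its torsion subgroup. The subextensions corresponding to the quotients $\ZZ_p^\times\to\ZZ_p\to\ZZ/p^k$ form a tower over $\one$, which we call the \textbf{cyclotomic tower}. From now on, every commutative algebra $R$ is equipped with the base change of this tower.

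The infinite cyclotomic extension $R[\omega^{(n)}_{p^\infty}]$ is a finite Galois extension of $R_\infty$, so the two have the same Bousfield class. By Proposition \ref{prop:formal}(1), the map $R\to\widehat R$ is therefore the \emph{cyclotomic completion} in the sense of \cite[\S1.1]{BHLS}.

By \cite[\S5.2]{CSY}, the $K(n)$-localization of the cyclotomic tower is classified by the determinant of $\mathbb{G}_n$ modulo torsion. By \cite[\S8]{DH}, we thus have $L_{K(n)}\widehat{\one}\simeq\Sph_{K(n)}$, and the image of $\zeta$ is the class $\zeta_n$. Other normalizations of $\zeta_n$ differ from this one by non-zero $p$-adic scalars, which does not affect our statements.

A lift of $\zeta_n$ along $\one\to\Sph_{K(n)}$ need not be a lift of $\zeta$ along $\one\to\widehat{\one}$. To bridge this gap we pass to a ring for which the two localizations agree.

\begin{prop}\label{prop:test}
For $n\ge2$, there is a commutative algebra $F$ in $\cC$ such that $F\to\widehat F$ is not an isomorphism and $\widehat F$ is $K(n)$-local.
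\end{prop}

\begin{proof}
Let $\ZZ$ act on $\BP\langle n-1\rangle$ by the Adams operations of \cite[\S5]{BHLS}. For large $k$, put
\[
F:=L_{T(n)}K\big(\BP\langle n-1\rangle^{hp^k\ZZ}\big).
\]
We use three known results.
\begin{enumerate}
\item[(a)] For $k\gg0$, the $\EE_1$-ring $L_{T(n-1)}\BP\langle n-1\rangle$ with its $p^k\ZZ$-action is identified with the homotopy fixed points of the Lubin--Tate theory $E_{n-1}$ under a closed subgroup of $\mathbb{G}_{n-1}$, with the action by Adams operations \cite[Theorem 5.4]{BHLS}. In particular, it underlies an $\EE_\infty$-ring with a $p^k\ZZ$-action.
\item[(b)] The coassembly map $F\to L_{T(n)}K(\BP\langle n-1\rangle)^{hp^k\ZZ}$ is the cyclotomic completion of $F$, and it is not an isomorphism \cite[\S1.1, \S1.2 and \S6]{BHLS}.
\item[(c)] The map $L_n^fK(\BP\langle n-1\rangle)\to L_nK(\BP\langle n-1\rangle)$ is an isomorphism \cite[Theorem A]{AK}. For $n=2$ this goes back to \cite{HRW}.
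\end{enumerate}
By purity \cite{LMMT,CMNN}, the $T(n)$-localized $K$-theory of a ring depends only on its localization at $T(n-1)\oplus T(n)$. Since $\BP\langle n-1\rangle$ is $T(n)$-acyclic, we get
\[
F\simeq L_{T(n)}K\big((L_{T(n-1)}\BP\langle n-1\rangle)^{hp^k\ZZ}\big),
\]
which is a commutative algebra by (a). By (c), the spectrum $L_{T(n)}K(\BP\langle n-1\rangle)$ is $K(n)$-local, and hence so are its homotopy fixed points. The claim now follows from (b).
\end{proof}

\subsection{Telescopic Obstructions}

\begin{thm}\label{thm:main}
Let $n\ge2$, and let $R$ be a commutative algebra in $\Sp_{T(n)}$ which is faithful over $\Sph_{T(n)}$, for example $\Sph_{T(n)}$ itself or a finite Galois extension of it. For every $0\neq\lambda\in\ZZ_p$, the class $\lambda\zeta_n$ is not in the image of
\[
\pi_{-1}R\longrightarrow\pi_{-1}L_{K(n)}R .
\]
\end{thm}

\begin{proof}
Let $F$ be as in Proposition \ref{prop:test}, and put $A=R\otimes F$. We have $\widehat A\simeq R\otimes\widehat F$. Since $R$ is faithful, $A\to\widehat A$ is not an isomorphism. By the smash product theorem \cite[Theorem 7.5.6]{Rav}, the $K(n)$-local objects form a tensor ideal of $\cC$, so $\widehat A$ is $K(n)$-local. As $\one\to\widehat{\one}$ is a $K(n)$-equivalence, we get
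\[
\widehat A\simeq L_{K(n)}A,
\]
and this identifies $\zeta$ with the image of $\zeta_n$.

A lift of $\lambda\zeta_n$ to $\pi_{-1}R$ would therefore map to a lift of $\lambda\zeta$ to $\pi_{-1}A$. By Theorem \ref{thm:criterion}, the map $A\to\widehat A$ would then be an isomorphism, a contradiction.
\end{proof}

\begin{cor}\label{cor:rational}
For $n\ge2$, the map $\pi_{-1}\Sph_{T(n)}\otimes\QQ\to\pi_{-1}\Sph_{K(n)}\otimes\QQ$ is zero. Moreover, the boundary of $\zeta_n$ generates a copy of $\ZZ_p$ in $\pi_{-2}$ of the fiber of $\Sph_{T(n)}\to\Sph_{K(n)}$.
\end{cor}

\begin{proof}
The second claim restates Theorem \ref{thm:main} for $R=\Sph_{T(n)}$. In particular, $\zeta_n$ is not torsion. By \cite{BSSW}, the ring $\pi_*\Sph_{K(n)}\otimes\QQ$ is an exterior algebra over $\QQ_p$ on generators of degrees $-1,-3,\dots,1-2n$. Its part of degree $-1$ is thus spanned by $\zeta_n$. If some class in $\pi_{-1}\Sph_{T(n)}$ had a non-torsion image, then a $p$-power multiple of it would map to $\lambda\zeta_n$ with $0\ne\lambda\in\ZZ_p$. This contradicts Theorem \ref{thm:main}.
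\end{proof}

\end{document}
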